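\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage[hmargin=2.5cm,bmargin=2.5cm,tmargin=3cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\title[Friedlander's inequality with a positive Robin parameter]{On Friedlander's inequality for the Robin Laplacian with a positive parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{oproblem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Oe}{\Omega^{\rm e}}
\newcommand{\I}{{\rm i}}
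\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\ds}{\,{\rm d}\sigma}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\capacity}{cap}

\begin{document}

\begin{abstract}
We compare the eigenvalues $\lambda_k(\alpha)$ of the Robin Laplacian on a bounded Lipschitz domain $\Omega\subset\R^d$, $d\geq 2$, with the Dirichlet eigenvalues $\lambda_k$. Friedlander's inequality $\lambda_{k+1}(0)\leq\lambda_k$ is known to extend to Robin coefficients of non-positive mean, whereas the classical way of obtaining a sharp result for positive coefficients requires the boundary to have positive mean curvature. We prove a sharp result with no assumption on the curvature: $\lambda_{k+1}(\alpha)\leq\lambda_k$ for every $k$ as long as $\alpha$ does not exceed a Steklov constant $\tau(\Omega)$ of the exterior of $\Omega$. If the exterior is connected, then this constant is positive, and $\lambda_2(\tau(\Omega))=\lambda_1$ exactly when $\Omega$ is a ball. It follows that at every regular energy above $\lambda_1$ the Dirichlet-to-Neumann operator has an eigenvalue below $-\tau(\Omega)$. Variable coefficients are also allowed; in the plane, for example, one may take $2\pi$ times the density of the equilibrium measure. Our trial functions solve the Helmholtz equation with a complex, nonlocal Robin condition. These problems are equivalent to a family of self-adjoint integral equations, and a topological obstruction forces one of them to have a solution.
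\end{abstract}

\thanks{\emph{Mathematics Subject Classification} (2020) 35P15 (35J05 35J25 47A10 55R50)}
\thanks{\emph{Key words and phrases}. Laplacian, Robin boundary conditions, Friedlander's inequality, Dirichlet-to-Neumann operator, exterior Steklov problem}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Inequalities between the eigenvalues of the Laplacian under different boundary conditions have been studied since the 1950s, and have lately attracted renewed attention. Let $\Omega\subset\R^d$, $d\geq2$, be a bounded, connected Lipschitz domain with outer unit normal $\nu$, and let $\alpha\in L^\infty(\partial\Omega)$ be real-valued. We write $\lambda_1(\alpha)<\lambda_2(\alpha)\leq\ldots$ for the eigenvalues of the Robin problem
\begin{equation}
\label{eq:robin}
\begin{aligned}
 -\Delta u&=\lambda u\qquad&&\text{in }\Omega,\\
 \frac{\partial u}{\partial\nu}+\alpha u&=0\qquad&&\text{on }\partial\Omega,
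\end{aligned}
\end{equation}
and $\lambda_1<\lambda_2\leq\ldots$ for those of the Dirichlet problem, all repeated according to multiplicity. The min-max principle gives $\lambda_k(\alpha)\leq\lambda_k$. We are interested in the stronger inequality
\begin{equation}
\label{eq:friedlander}
 \lambda_{k+1}(\alpha)\leq\lambda_k\qquad\text{for all }k\in\N.
\end{equation}

In the Neumann case $\alpha=0$, inequalities of this kind were first obtained under curvature assumptions, by Payne \cite{Payne}, Aviles \cite{Aviles} and Levine and Weinberger \cite{LW}. Friedlander \cite{Friedlander} proved that \eqref{eq:friedlander} needs no such assumption, by showing that the Dirichlet-to-Neumann operator always has a non-positive eigenvalue at positive energies; see also \cite{ArendtMazzeo}. Filonov \cite{Filonov} then found a short variational proof, which gives strict inequality. Recent work has concentrated on enlarging the shift of the index, still for $\alpha=0$; see \cite{Filonov26,FreitasGama,Rohleder,Rohleder26,TangZhang} and the references therein.

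Our question is how large $\alpha$ may be in \eqref{eq:friedlander}. There are two established families of trial functions, and each gives a partial answer. The first consists of the derivatives of a Dirichlet eigenfunction $\phi$, as in \cite{Aviles,LW,Payne}. If $\partial\Omega$ is smooth, $H$ is the sum of its principal curvatures and $\phi$ has eigenvalue $\lambda$, then
\begin{displaymath}
 \sum_{j=1}^d\left(\int_\Omega|\nabla\partial_j\phi|^2-\lambda|\partial_j\phi|^2\dx+\int_{\partial\Omega}\alpha|\partial_j\phi|^2\ds\right)
 =\int_{\partial\Omega}(\alpha-H)\left|\frac{\partial\phi}{\partial\nu}\right|^2\ds .
\end{displaymath}
This leads to the condition $\alpha\leq H$, which is sharp on balls, but which excludes every positive constant as soon as $H\leq0$ at a single point. The second family consists of the exponentials used in \cite{Filonov,Friedlander}. With their help Gesztesy and Mitrea \cite{GesztesyMitrea} proved \eqref{eq:friedlander} on Lipschitz domains when $\int_{\partial\Omega}\alpha\ds\leq0$. Sums of two exponentials allow small positive values of $\alpha$, but they give a constant which is far from sharp (see Remark~\ref{rem:exponentials}). To our knowledge it has remained open whether there is a condition on $\alpha$ which, like the first, is sharp, and, like the second, is free of curvature.

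We will show that there is, and that it is governed by the \emph{exterior} $\Oe:=\R^d\setminus\overline\Omega$. Set
\begin{equation}
\label{eq:H}
 \cH:=\left\{f\in H^1_{\rm loc}(\R^d):\ \Delta f=0\text{ in }\Oe,\ f(x)=\mathcal{O}(|x|^{1-d})\text{ as }|x|\to\infty\right\},
 \qquad \cE[f]:=\int_{\Oe}|\nabla f|^2\dx,
\end{equation}
and
\begin{equation}
\label{eq:tau}
 \tau(\Omega):=\inf\left\{\cE[f]:\ f\in\cH,\ \int_{\partial\Omega}|f|^2\ds=1\right\}.
\end{equation}
This is the variational problem for the exterior Steklov eigenvalues (cf.~\cite{AtE}), restricted to functions which have neither a constant nor a monopole term at infinity.

\begin{theorem}
\label{thm:main}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain such that $\Oe$ is connected. Then $\tau(\Omega)>0$, and the following statements hold.
\begin{enumerate}
\item For every constant $\alpha\leq\tau(\Omega)$ and every $k\in\N$ we have $\lambda_{k+1}(\alpha)\leq\lambda_k$. The inequality is strict if $\alpha<\tau(\Omega)$.
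\item We have $\lambda_2(\tau(\Omega))=\lambda_1$ if and only if $\Omega$ is a ball.
\item If $\Omega$ is a ball of radius $R$, then $\tau(\Omega)=(d-1)/R$, and \eqref{eq:friedlander} fails for every larger constant $\alpha$.
\end{enumerate}
\end{theorem}

There is no such result for $d=1$, where $\lambda_{k+1}(0)=\lambda_k$ for all $k$. Part (1) is a case of the following theorem, in which $\alpha$ may vary along the boundary and $\Oe$ need not be connected. We call a real-valued $\alpha\in L^\infty(\partial\Omega)$ \emph{admissible} if
\begin{equation}
\label{eq:admissible}
 \int_{\partial\Omega}\alpha|f|^2\ds\leq\cE[f]\qquad\text{for all }f\in\cH.
\end{equation}

\begin{theorem}
\label{thm:variable}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain and let $\alpha$ be admissible. Then $\lambda_{k+1}(\alpha)\leq\lambda_k$ for all $k\in\N$.
\end{theorem}

Admissible coefficients are easy to exhibit. If $\partial\Omega$ is of class $C^2$, we denote by $\varrho$ the density with respect to surface measure of the equilibrium probability measure of $\overline\Omega$. For $d\geq3$ we normalise the capacity $\capacity(\Omega)$ to be the Dirichlet integral of the capacitary potential.

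\begin{corollary}
\label{cor:explicit}
Inequality \eqref{eq:friedlander} holds in each of the following cases:
\begin{enumerate}
\item $d=2$, $\partial\Omega$ is of class $C^2$ and $\alpha\leq2\pi\varrho$;
\item $d\geq3$, $\partial\Omega$ is of class $C^2$ and $\alpha\leq\capacity(\Omega)\varrho$;
\item $d\geq3$, $\partial\Omega$ is Lipschitz, $0\in\Omega$ and $\alpha(x)\leq(d-2)\,x\cdot\nu(x)/|x|^2$.
\end{enumerate}
\end{corollary}

In (1) the domain may have any number of holes, and the disk shows that the constant $2\pi$ is best possible. We also obtain a quantitative version of Friedlander's theorem on the Dirichlet-to-Neumann operator $\Lambda(\lambda)$. This is the operator in $L^2(\partial\Omega)$ which sends the trace of a solution of $-\Delta u=\lambda u$ to $\partial u/\partial\nu$.

\begin{corollary}
\label{cor:dtn}
Under the assumptions of Theorem~\ref{thm:main}, suppose that $\lambda>\lambda_1$ is not a Dirichlet eigenvalue. Then $\Lambda(\lambda)$ has an eigenvalue smaller than $-\tau(\Omega)$. If $\Omega$ is a ball, then the lowest eigenvalue of $\Lambda(\lambda)$ tends to $-\tau(\Omega)$ as $\lambda\downarrow\lambda_1$.
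\end{corollary}

Let us describe the proof of Theorem~\ref{thm:variable}. As in \cite{Filonov,Friedlander}, it suffices to find, for each $\lambda>\lambda_1$, one solution of $-\Delta u=\lambda u$ whose Robin Rayleigh quotient is at most $\lambda$. We look for it in the form $u={\rm e}^{\I\xi\cdot x}f$, where $\xi\in\R^d$ and $f\in\cH$ is a potential. Such a $u$ satisfies a Robin condition with the complex coefficient $-\I\,\xi\cdot\nu$, plus a nonlocal term coming from the exterior. The imaginary coefficient does not contribute to the energy, while the nonlocal term contributes $-\cE[f]$, which pays for $\alpha$. Although this boundary value problem is not self-adjoint, it is equivalent to a self-adjoint integral equation for $\Delta f$. If none of these equations had a solution, then their negative spectral subspaces would form a vector bundle over the space of parameters $\xi$, and we show that the presence of a Dirichlet eigenvalue below $\lambda$ obstructs this. The obstruction takes different forms in even and in odd dimensions.

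Several of the ingredients have a history. For $\xi=0$, the correspondence between the Newtonian potential and a nonlocal boundary condition is classical; see \cite{KalmenovSuragan}. Comparing the Dirichlet form with that of a first-order system is the basis of \cite{Rohleder}. The topological input is due to Atiyah, Bott and Shapiro \cite{ABS}, and the idea of twisting a Dirac operator so that topology forces an eigenvalue goes back at least to Vafa and Witten \cite{VafaWitten}. Degree arguments have also been used recently for ratios of higher Dirichlet eigenvalues \cite{SongZhang}.

The paper is structured as follows. In Section~\ref{sec:ball} we work out the case of the ball, which shows where the constant comes from. Section~\ref{sec:robin} collects what we need about the Robin Laplacian and reduces the problem to finding a suitable solution of the Helmholtz equation. The integral operators are introduced in Section~\ref{sec:family}, and in Section~\ref{sec:topology} we use them to prove Theorem~\ref{thm:variable}. The case of equality is treated in Section~\ref{sec:equality}, where we complete the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:dtn}. Section~\ref{sec:examples} contains the examples of Corollary~\ref{cor:explicit}.

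\begin{remark}
Our results concern the size of $\alpha$ for a shift of the index by one. They do not settle the conjecture that $\lambda_{k+d}(0)\leq\lambda_k$ on all domains (see \cite{BLP,Rohleder26}). We also do not claim that $\tau(\Omega)$ is the largest constant for which \eqref{eq:friedlander} holds on a given domain other than a ball.
\end{remark}

\section{A motivating example: the ball}
\label{sec:ball}

Let $\Omega$ be the ball of radius $R$ centred at the origin. For $r=|x|>R$, every $f\in\cH$ has an expansion $f=\sum_{\ell\geq1}(R/r)^{\ell+d-2}Y_\ell$, where $Y_\ell$ is a spherical harmonic of degree $\ell$; the decay condition in \eqref{eq:H} removes $\ell=0$. Hence
\begin{displaymath}
 \cE[f]=\sum_{\ell\geq1}\frac{\ell+d-2}{R}\int_{\partial\Omega}|Y_\ell|^2\ds,
 \qquad\text{and so}\qquad\tau(\Omega)=\frac{d-1}{R}.
\end{displaymath}

\begin{proposition}
\label{prop:ball}
On the ball of radius $R$ we have $\lambda_2\big(\frac{d-1}{R}\big)=\ldots=\lambda_{d+1}\big(\frac{d-1}{R}\big)=\lambda_1$.
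\end{proposition}

\begin{proof}
Let $\phi=\phi(r)$ be the positive first Dirichlet eigenfunction. Its differential equation at $r=R$ reads $\phi''(R)+\frac{d-1}{R}\phi'(R)=0$. Thus the functions $\partial_j\phi=\phi'(r)x_j/r$ solve \eqref{eq:robin} with $\alpha=(d-1)/R$ and $\lambda=\lambda_1$. Since $\phi'<0$ on $(0,R]$, they belong to the lowest Robin eigenvalue with $\ell=1$, and all eigenvalues with $\ell\geq2$ are larger. Every radial Robin eigenfunction other than the first vanishes on a sphere of radius less than $R$, so that its eigenvalue exceeds $\lambda_1$ by domain monotonicity.
\end{proof}

The extremal functions $\partial_j\phi$ continue outside the ball as multiples of $x_j/|x|^d\in\cH$, without a jump in either the function or its normal derivative. This is the feature which we will reproduce, up to a factor ${\rm e}^{\I\xi\cdot x}$, on a general domain and at a general energy.

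\begin{remark}
\label{rem:exponentials}
Let us see what exponentials give. Write $e_\xi(x):={\rm e}^{\I\xi\cdot x}$. If $|\xi|^2=|\xi'|^2=\lambda$, $|z|=1$ and $u=e_\xi+ze_{\xi'}$, then, by a calculation used in \cite{BLP},
\begin{displaymath}
 \int_\Omega|\nabla u|^2-\lambda|u|^2\dx=-|\zeta|^2\Re\left(\overline z\int_\Omega e_\zeta\dx\right),\qquad\zeta=\xi-\xi'.
\end{displaymath}
As $|u|\leq2$, the argument of \cite{Filonov} yields \eqref{eq:friedlander} whenever $\alpha\leq|\zeta|^2\,|\int_\Omega e_\zeta\dx|/(4|\partial\Omega|)$ for some $0<|\zeta|\leq2\sqrt{\lambda_1}$. So the mere existence of a positive threshold is elementary. For the unit ball in $\R^3$, however, this bound equals $\frac14\big|\frac{\sin|\zeta|}{|\zeta|}-\cos|\zeta|\big|\leq\frac12$, while the true threshold is $2$.
\end{remark}

\section{The Robin Laplacian and the Helmholtz equation}
\label{sec:robin}

From now on $\Omega\subset\R^d$, $d\geq2$, is a bounded Lipschitz domain. All functions are complex-valued, $(\,\cdot\,,\,\cdot\,)$ and $\|\cdot\|$ are the inner product and norm of $L^2(\Omega)$, and $D:=-\I\nabla$. Scalar operators act on vector-valued functions componentwise, and forms are summed over the components. For $u,v\in H^1(\Omega)$ we set
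\begin{displaymath}
 q_\lambda[u,v]:=\int_\Omega\nabla u\cdot\overline{\nabla v}-\lambda u\overline v\dx,\qquad
 a_{\lambda,\alpha}[u,v]:=q_\lambda[u,v]+\int_{\partial\Omega}\alpha u\overline v\ds,
\end{displaymath}
and we abbreviate $q_\lambda[u]:=q_\lambda[u,u]$ and $a_{\lambda,\alpha}[u]:=a_{\lambda,\alpha}[u,u]$. By the min-max principle, $\lambda_j(\alpha)\leq\lambda$ if and only if $a_{\lambda,\alpha}$ is non-positive on some $j$-dimensional subspace of $H^1(\Omega)$.

By the gradient estimate for harmonic functions, each $f\in\cH$ satisfies $\nabla f=\mathcal O(|x|^{-d})$ at infinity. In particular $\cE[f]$ is finite.

\begin{lemma}
\label{lem:tau-positive}
If $\Oe$ is connected, then $\tau(\Omega)>0$.
\end{lemma}

\begin{proof}
Fix a ball $B_R\supset\overline\Omega$ centred at the origin and let $f\in\cH$. The mean of $f$ over $\partial B_r$, $r\geq R$, is a radial harmonic function which is $\mathcal O(r^{1-d})$, and therefore vanishes. On the connected Lipschitz domain $\Oe\cap B_R$, Poincar\'e's inequality holds for functions with mean zero on $\partial B_R$. Together with the trace theorem it gives $\int_{\partial\Omega}|f|^2\ds\leq C\cE[f]$.
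\end{proof}

The next fact is well known (see, e.g., \cite{ArendtMazzeo}); we recall the short argument.

\begin{lemma}
\label{lem:monotone}
If $\alpha<\beta$ are constants, then $\lambda_k(\alpha)<\lambda_k(\beta)$ for all $k\in\N$.
\end{lemma}

\begin{proof}
Suppose that both eigenvalues are equal to $\lambda$. Take $u\neq0$ in the span of the first $k$ eigenfunctions for $\beta$ and orthogonal to the first $k-1$ eigenfunctions for $\alpha$. Then $0\leq a_{\lambda,\alpha}[u]\leq a_{\lambda,\beta}[u]\leq0$. Hence $u$ has zero trace and is an eigenfunction for $\alpha$, so that $q_\lambda[u,v]=0$ for all $v\in H^1(\Omega)$. The extension of $u$ by zero is then a compactly supported solution of $-\Delta u=\lambda u$ in $\R^d$, which is impossible.
\end{proof}

Until the end of the proof of Proposition~\ref{prop:key} we fix $m\geq1$ and $\lambda$ with
\begin{equation}
\label{eq:gap}
 \lambda_m<\lambda<\lambda_{m+1}.
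\end{equation}
For $\xi\in\R^d$ we introduce the first-order operator
\begin{displaymath}
 L_\xi:=2\,\xi\cdot D+|\xi|^2-\lambda .
\end{displaymath}
For $f\in H^1(\Omega)$ we then have
\begin{equation}
\label{eq:gauge}
 (-\Delta-\lambda)(e_\xi f)=e_\xi(-\Delta+L_\xi)f,\qquad q_\lambda[e_\xi f]=\|\nabla f\|^2+\Re(L_\xi f,f).
\end{equation}
The following lemma is Filonov's argument \cite{Filonov}, adapted to our trial functions.

\begin{lemma}
\label{lem:criterion}
Suppose that there are $\xi\in\R^d$ and $F=(F_1,\ldots,F_N)\in\cH^N$, not identically zero on $\Omega$, such that
\begin{equation}
\label{eq:criterion}
 (-\Delta+L_\xi)F=0\quad\text{in }\Omega\qquad\text{and}\qquad\int_{\R^d}|\nabla F|^2\dx=-\Re(L_\xi F,F).
\end{equation}
Then $\lambda_{m+1}(\alpha)\leq\lambda$ for every admissible $\alpha$.
\end{lemma}

\begin{proof}
Set $u_j:=e_\xi F_j|_\Omega$. By \eqref{eq:gauge} and \eqref{eq:criterion}, each $u_j$ solves $-\Delta u_j=\lambda u_j$, and $\sum_jq_\lambda[u_j]=-\sum_j\cE[F_j]$. Since $|u_j|=|F_j|$ on $\partial\Omega$, it follows from \eqref{eq:admissible} that $\sum_ja_{\lambda,\alpha}[u_j]\leq0$. Hence one of the non-zero components, which we call $u$, satisfies $a_{\lambda,\alpha}[u]\leq0$.

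As $\lambda$ is not a Dirichlet eigenvalue, $u\notin H^1_0(\Omega)$. Moreover, $a_{\lambda,\alpha}[u,\phi]=q_\lambda[u,\phi]=0$ for all $\phi\in H^1_0(\Omega)$. Therefore $u$ and the first $m$ Dirichlet eigenfunctions span a space of dimension $m+1$ on which $a_{\lambda,\alpha}$ is non-positive.
\end{proof}

\section{A self-adjoint family of integral operators}
\label{sec:family}

\subsection{Definition of the family}

Let $\Gamma$ be the usual radial fundamental solution of $-\Delta$ in $\R^d$. We extend functions $\varphi\in L^2(\Omega)$ by zero. Then $\Gamma*\varphi\in H^2_{\rm loc}(\R^d)$, and $\Gamma*\varphi=\Gamma\int_\Omega\varphi\dx+\mathcal O(|x|^{1-d})$ at infinity.

We will remove the monopole term by means of the equilibrium potential $U$ of $\overline\Omega$. This is the real-valued function $U\in H^1_{\rm loc}(\R^d)$ which is equal to a constant $\kappa$ in $\Omega$, is harmonic in $\Oe$, and satisfies $U=\Gamma+\mathcal O(|x|^{1-d})$ at infinity. If $d\geq3$, then $\kappa=1/\capacity(\Omega)$ and $U/\kappa$ is the capacitary potential. If $d=2$, then $2\pi(\kappa-U)$ is the Green function of the unbounded component of $\Oe$ with pole at infinity, extended by zero. For $\varphi\in L^2(\Omega)$ we set
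\begin{displaymath}
 f_\varphi:=\Gamma*\varphi-U\int_\Omega\varphi\dx .
\end{displaymath}

\begin{lemma}
\label{lem:potential}
We have $f_\varphi\in\cH$, $-\Delta f_\varphi=\varphi$ in $\Omega$, and
\begin{equation}
\label{eq:energy}
 \int_{\R^d}|\nabla f_\varphi|^2\dx=(\varphi,f_\varphi).
\end{equation}
\end{lemma}

\begin{proof}
Only \eqref{eq:energy} requires proof. Write $f=f_\varphi$. As $R\to\infty$,
\begin{displaymath}
 \int_{B_R}\nabla(\Gamma*\varphi)\cdot\overline{\nabla f}\dx=(\varphi,f)+\int_{\partial B_R}\partial_r(\Gamma*\varphi)\,\overline f\ds\longrightarrow(\varphi,f).
\end{displaymath}
Since $U-\kappa$ vanishes in $\Omega$ and $f$ is harmonic in $\Oe$, we also have
\begin{displaymath}
 \int_{B_R}\nabla U\cdot\overline{\nabla f}\dx=\int_{\partial B_R}(U-\kappa)\,\overline{\partial_rf}\ds=\mathcal O(R^{-1}\log R).
\end{displaymath}
Combining the two gives \eqref{eq:energy}.
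\end{proof}

Let $G$ and $K_j$, $j=1,\ldots,d$, be the integral operators on $L^2(\Omega)$ with kernels $\Gamma(x-y)-\kappa$ and $-\I(\partial_j\Gamma)(x-y)$, respectively. These kernels are weakly singular and Hermitian, so the operators are compact and self-adjoint. In $\Omega$ we have $f_\varphi=G\varphi$ and $D_jf_\varphi=K_j\varphi$. We define
\begin{equation}
\label{eq:A}
 A(\xi):=I+2\,\xi\cdot K+(|\xi|^2-\lambda)G,\qquad\xi\in\R^d,
\end{equation}
so that
\begin{equation}
\label{eq:A-action}
 A(\xi)\varphi=\varphi+L_\xi f_\varphi=(-\Delta+L_\xi)f_\varphi\qquad\text{in }\Omega.
\end{equation}
Each $A(\xi)$ is a self-adjoint compact perturbation of the identity. In particular it has finitely many negative eigenvalues; we denote their number, counted with multiplicity, by $r(\xi)$.

\begin{lemma}
\label{lem:two-ways}
Suppose that $A(\xi)$ fails to be invertible for some $\xi\in\R^d$, or that $r(0)\geq m+1$. Then $\lambda_{m+1}(\alpha)\leq\lambda$ for every admissible $\alpha$.
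\end{lemma}

\begin{proof}
In the first case there is $\varphi\neq0$ with $A(\xi)\varphi=0$. By \eqref{eq:A-action} we have $\varphi=-L_\xi f_\varphi$ in $\Omega$. Lemma~\ref{lem:potential} now shows that $F=f_\varphi$ is not identically zero on $\Omega$ and satisfies \eqref{eq:criterion}, so Lemma~\ref{lem:criterion} applies.

In the second case, let $\varphi\neq0$ belong to the negative spectral subspace of $A(0)=I-\lambda G$, and write $f=f_\varphi$. By \eqref{eq:admissible} and \eqref{eq:energy},
\begin{displaymath}
 \lambda\,a_{\lambda,\alpha}[f]\leq\lambda\big(q_\lambda[f]+\cE[f]\big)=\lambda(\varphi,f)-\lambda^2\|f\|^2=(A(0)\varphi,\varphi)-\|\varphi-\lambda f\|^2<0.
\end{displaymath}
Thus $a_{\lambda,\alpha}$ is negative definite on a space of dimension $r(0)\geq m+1$.
\end{proof}

\subsection{The relation to the Dirichlet form}

The Dirichlet form can be recovered from $A(\xi)$ in two ways: through a first-order system, for each $\xi$, and as a limit when $|\xi|\to\infty$. To state this it is convenient to use the unitarily equivalent operators
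\begin{displaymath}
 \widetilde A(\xi):=e_\xi\,A(\xi)\,e_{-\xi},
\end{displaymath}
which, like $A(\xi)$, depend continuously on $\xi$ in the operator norm. By a \emph{Clifford symbol} of size $M$ we mean a linear map $c(\eta)=\sum_jc_j\eta_j$ with $c_j\in\C^{M\times M}$ such that $c(\eta)^*c(\eta)=|\eta|^2I$ for all $\eta\in\R^d$. Such symbols exist in every dimension; see Section~\ref{subsec:clifford}.

\begin{lemma}
\label{lem:factor}
Let $c$ be a Clifford symbol of size $M$. For all $\xi\in\R^d$ and $\phi\in C_c^\infty(\Omega)^M$,
\begin{displaymath}
 \big(\widetilde A(\xi)\,c(D-\xi)\phi,\;c(D-\xi)\phi\big)=q_\lambda[\phi].
\end{displaymath}
\end{lemma}

\begin{proof}
Put $\psi:=e_{-\xi}\phi$ and $\varphi:=c(D)\psi=e_{-\xi}\,c(D-\xi)\phi$. The left-hand side equals $(A(\xi)\varphi,\varphi)$. The components of $\varphi$ have mean zero, so $f_\varphi=\Gamma*\varphi=c(D)(\Gamma*\psi)$. We use \eqref{eq:A-action}, integrate by parts, and note that $c(D)^*c(D)=-\Delta$. This gives
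\begin{displaymath}
 (A(\xi)\varphi,\varphi)=\big((-\Delta+L_\xi)(-\Delta)(\Gamma*\psi),\psi\big)=\big((-\Delta+L_\xi)\psi,\psi\big),
\end{displaymath}
which is $q_\lambda[\phi]$ by \eqref{eq:gauge}.
\end{proof}

Since $\lambda_m<\lambda$ and $C_c^\infty(\Omega)$ is dense in $H^1_0(\Omega)$, we may fix a subspace
\begin{equation}
\label{eq:V}
 V\subset C_c^\infty(\Omega),\qquad\dim V=m,\qquad q_\lambda\text{ negative definite on }V.
\end{equation}
By Lemma~\ref{lem:factor}, the form of $\widetilde A(\xi)$ on $L^2(\Omega)^M$ is negative definite on $c(D-\xi)V^M$, and this space has dimension $mM$. Hence $r(\xi)M\geq mM$, that is,
\begin{equation}
\label{eq:r-lower}
 r(\xi)\geq m\qquad\text{for all }\xi\in\R^d.
\end{equation}

\begin{lemma}
\label{lem:limit}
For all $\phi,\phi'\in C_c^\infty(\Omega)$ we have $|\xi|^2(\widetilde A(\xi)\phi,\phi')\to q_\lambda[\phi,\phi']$ as $|\xi|\to\infty$.
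\end{lemma}

\begin{proof}
By \eqref{eq:A-action} and \eqref{eq:gauge},
\begin{displaymath}
 A(\xi)(e_{-\xi}\phi)=\Gamma*\big(e_{-\xi}(-\Delta-\lambda)\phi\big)-\kappa(|\xi|^2-\lambda)\int_\Omega e_{-\xi}\phi\dx\qquad\text{in }\Omega,
\end{displaymath}
and the last term decays faster than any power of $|\xi|$. Up to an error of this kind, $(\widetilde A(\xi)\phi,\phi')$ therefore equals $J_\xi(h)$, where
\begin{displaymath}
 J_\xi(h):=\int_{\R^d}\Gamma e_\xi h\dx,\qquad h(x):=\int_\Omega\big((-\Delta-\lambda)\phi\big)(y)\,\overline{\phi'(x+y)}\dy .
\end{displaymath}
Here $h\in C_c^\infty(\R^d)$ and $h(0)=q_\lambda[\phi,\phi']$. For an arbitrary $g\in C_c^\infty(\R^d)$, testing $-\Delta\Gamma=\delta_0$ with $e_\xi g$ gives
\begin{displaymath}
 |\xi|^2J_\xi(g)=g(0)-2\sum_{j=1}^d\xi_jJ_\xi(D_jg)+J_\xi(\Delta g).
\end{displaymath}
For each $g$ the quantity $J_\xi(g)$ is bounded in $\xi$. Three successive applications of this identity yield $J_\xi(g)=\mathcal O(|\xi|^{-1})$, then $J_\xi(g)=\mathcal O(|\xi|^{-2})$, and finally $|\xi|^2J_\xi(g)=g(0)+\mathcal O(|\xi|^{-1})$.
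\end{proof}

\section{The topological obstruction}
\label{sec:topology}

In this section we prove the following statement, from which Theorem~\ref{thm:variable} will follow at once.

\begin{proposition}
\label{prop:key}
If $m\geq1$, $\lambda_m<\lambda<\lambda_{m+1}$ and $\alpha$ is admissible, then $\lambda_{m+1}(\alpha)\leq\lambda$.
\end{proposition}

\subsection{On Clifford matrices}
\label{subsec:clifford}

For odd $n=2p+1$ there are Hermitian matrices $\gamma_1,\ldots,\gamma_n$ of size $2^p$ such that
\begin{displaymath}
 \gamma_j\gamma_l+\gamma_l\gamma_j=2\delta_{jl}I,
\end{displaymath}
and such that the product $\gamma_1\cdots\gamma_n$ is a non-zero multiple of the identity. We write $\gamma(\eta):=\sum_j\gamma_j\eta_j$.

If $d$ is even, we take $n=d-1$ and set $b(\eta):=\eta_dI+\I\sum_{j<d}\gamma_j\eta_j$. Both $b(\eta)$ and $b(\eta)^*$ are Clifford symbols of size $M=2^{d/2-1}$, and $b(\omega)$ is unitary for $\omega\in\Sph^{d-1}$.

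\begin{lemma}
\label{lem:top-even}
Let $d$ be even and $m\geq1$. Then the map $\Sph^{d-1}\ni\omega\mapsto I_m\otimes b(\omega)^2\in GL(mM,\C)$ is not homotopic to a constant.
\end{lemma}

\begin{proof}
By the theorem of Atiyah, Bott and Shapiro \cite[Theorem~11.5]{ABS}, the map $b|_{\Sph^{d-1}}$ represents a generator of the stable homotopy group $\pi_{d-1}(GL(\infty,\C))\cong\widetilde K(\Sph^d)\cong\mathbb Z$. Pointwise products and direct sums both induce the addition in this group. Hence our map represents $2m$ times a generator. (For $d=2$ this is simply a statement about winding numbers.)
\end{proof}

If $d=2p+1\geq3$ is odd, we take $n=d$ and $N=2^p$, so that $\gamma$ is a Clifford symbol of size $N$. The orthogonal projections $P_\pm(\omega):=\frac12(I\pm\gamma(\omega))$, $\omega\in\Sph^{d-1}$, have rank $N/2$, and their ranges form complex vector bundles $S_\pm$ over $\Sph^{d-1}$.

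\begin{lemma}
\label{lem:top-odd}
Let $d\geq3$ be odd and let $E$ be a complex vector bundle of rank $r\geq1$ over $\Sph^{d-1}$. Then $E\otimes S_+$ and $E\otimes S_-$ are not both trivial.
\end{lemma}

\begin{proof}
Write $\ch_p$ for the top-degree part of the Chern character, integrated over $\Sph^{2p}$. By the Chern--Weil formula, $\ch_p(S_\pm)=C\int\tr\big(P_\pm({\rm d}P_\pm)^{2p}\big)$ with $C=\frac1{p!}(\frac{\I}{2\pi})^p$. By Stokes' theorem on the unit ball $B_1$,
\begin{displaymath}
 \ch_p(S_+)-\ch_p(S_-)=\frac{C}{4^p}\int_{\Sph^{2p}}\tr\big(\gamma(\omega)\gamma({\rm d}\omega)^{2p}\big)=\frac{C}{4^p}\,d!\,\tr(\gamma_1\cdots\gamma_d)\,|B_1|\neq0 .
\end{displaymath}
The Chern character is multiplicative, and the sphere has cohomology only in degrees $0$ and $2p$. Thus $\ch_p(E\otimes S_\pm)=r\ch_p(S_\pm)+\frac N2\ch_p(E)$. These two numbers are different, so they are not both zero.
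\end{proof}

\subsection{Even dimensions}

\begin{proof}[Proof of Proposition~\ref{prop:key} for even $d$]
By Lemma~\ref{lem:two-ways} and \eqref{eq:r-lower}, it suffices to derive a contradiction from the assumption that $A(\xi)$ is invertible for every $\xi\in\R^d$ and that $r(0)=m$. Under this assumption the negative spectral projection $\Pi(\xi)$ of $\widetilde A(\xi)$ depends continuously on $\xi$. Its range $E(\xi)$ therefore has dimension $m$ for all $\xi$. We will repeatedly use the fact that $\Pi(\xi)\varphi\neq0$ whenever $(\widetilde A(\xi)\varphi,\varphi)<0$.

\emph{Step 1: two families of isomorphisms.} Let $V$ be as in \eqref{eq:V}, and let $b_+$ and $b_-$ be the Clifford symbols given by $b_+(\eta)=b(\eta)$ and $b_-(\eta)=b(\eta)^*$ for $\eta\in\R^d$. For $t\in[0,1]$ define
\begin{displaymath}
 T^\pm_t(\xi):V^M\to E(\xi)^M,\qquad T^\pm_t(\xi)\phi:=\Pi(\xi)\,b_\pm(tD-\xi)\phi .
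\end{displaymath}
Both spaces have dimension $mM$. By Lemma~\ref{lem:factor} the maps $T_1^\pm(\xi)$ are injective, and hence bijective, for every $\xi\in\R^d$. Thus
\begin{displaymath}
 g_1(\xi):=T_1^-(\xi)^{-1}\,T_1^+(\xi)
\end{displaymath}
defines a continuous map from $\R^d$ to $GL(V^M)$. Its restriction to any sphere centred at the origin is homotopic to a constant.

\emph{Step 2: a homotopy on a large sphere.} Consider the finite-dimensional space $W:=V+\sum_jD_jV\subset C_c^\infty(\Omega)$. By Lemma~\ref{lem:limit}, the forms of $|\xi|^2\widetilde A(\xi)$ converge to $q_\lambda$ uniformly on bounded subsets of $W^M$. Writing $\omega=\xi/|\xi|$, we have
\begin{displaymath}
 |\xi|^{-1}b_\pm(tD-\xi)\phi=-b_\pm(\omega)\phi+\mathcal O(|\xi|^{-1})\qquad\text{in }W^M,
\end{displaymath}
uniformly for $t\in[0,1]$ and $\phi$ in the unit sphere of $V^M$. Also $q_\lambda[b_\pm(\omega)\phi]=q_\lambda[\phi]$, because $b_\pm(\omega)$ is a constant unitary matrix. Consequently
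\begin{displaymath}
 \big(\widetilde A(\xi)\,b_\pm(tD-\xi)\phi,\;b_\pm(tD-\xi)\phi\big)\longrightarrow q_\lambda[\phi]\qquad\text{as }|\xi|\to\infty,
\end{displaymath}
with the same uniformity. By \eqref{eq:V} there is therefore an $R>0$ such that $T^\pm_t(\xi)$ is bijective for all $t\in[0,1]$ and $|\xi|=R$. On this sphere, $g_t:=(T_t^-)^{-1}T_t^+$ is a homotopy in $GL(V^M)$ between $g_0$ and $g_1$.

\emph{Step 3: conclusion.} We identify $V^M$ with $V\otimes\C^M$. Then $T_0^\pm(\xi)=-\Pi(\xi)|_V\otimes b_\pm(\xi)$, and so for $|\xi|=R$ we obtain
\begin{displaymath}
 g_0(\xi)=I_V\otimes\big(b(\omega)^*\big)^{-1}b(\omega)=I_V\otimes b(\omega)^2 .
\end{displaymath}
By Steps 1 and 2 this map is homotopic to a constant, which contradicts Lemma~\ref{lem:top-even}.
\end{proof}

\subsection{Odd dimensions}

Now let $d\geq3$ be odd. The group used in Lemma~\ref{lem:top-even} is then trivial, and we need a different family. It is parametrised by the closed ball $\mathcal B:=\{\xi\in\R^d:|\xi|\leq\sqrt\lambda\}$. For $\xi\in\mathcal B$ the matrix
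\begin{displaymath}
 w=w(\xi):=\sqrt\lambda\,I-\gamma(\xi)
\end{displaymath}
is positive semi-definite, and we define
\begin{equation}
\label{eq:B}
 B(\xi):=\sum_{j=1}^dK_j\otimes w^{1/2}\gamma_jw^{1/2}\qquad\text{on }L^2(\Omega)\otimes\C^N=L^2(\Omega)^N.
\end{equation}
These operators are compact and self-adjoint, and depend continuously on $\xi\in\mathcal B$ in the operator norm.

\begin{lemma}
\label{lem:dirac}
If $1$ is an eigenvalue of $B(\xi)$ for some $\xi\in\mathcal B$, then $\lambda_{m+1}(\alpha)\leq\lambda$ for every admissible $\alpha$. The same is true if every $\gamma_j$ is replaced by $-\gamma_j$ in the definitions of $w$ and $B$.
\end{lemma}

\begin{proof}
We will only use that the $\gamma_j$ are Hermitian and satisfy the anticommutation relations, so it suffices to prove the first statement. Let $B(\xi)g=g$ with $g\neq0$, and define on $\R^d$
\begin{displaymath}
 f:=\gamma(D)\big(\Gamma*(w^{1/2}g)\big),\qquad F:=w^{1/2}f .
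\end{displaymath}
The components of $f$ and $F$ are linear combinations of first derivatives of Newtonian potentials. They therefore lie in $\cH$ and, as $d\geq3$, in $H^1(\R^d)$. In $\Omega$ we have $F=B(\xi)g=g\neq0$. Since $\gamma(D)^2=-\Delta$, it follows that
\begin{equation}
\label{eq:dirac}
 \gamma(D)f=w^{1/2}g=wf\quad\text{in }\Omega,\qquad\gamma(D)f=0\quad\text{in }\Oe.
\end{equation}
The anticommutation relations give
\begin{displaymath}
 \gamma(D)\,w=\big(\sqrt\lambda+\gamma(\xi)\big)\gamma(D)-2\,\xi\cdot D\qquad\text{and}\qquad\big(\sqrt\lambda+\gamma(\xi)\big)w=\lambda-|\xi|^2 .
\end{displaymath}
Combined with \eqref{eq:dirac}, these identities show that
\begin{equation}
\label{eq:dirac-square}
 -\Delta f=\gamma(D)(wf)=(\lambda-|\xi|^2)f-2\,\xi\cdot Df=-L_\xi f\qquad\text{in }\Omega.
\end{equation}
Multiplying by $w^{1/2}$, we obtain the first condition in \eqref{eq:criterion}.

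For the second, note that by Plancherel's theorem
\begin{displaymath}
 \sum_{j=1}^d\int_{\R^d}\langle\partial_jh,\partial_jh'\rangle_{\C^N}\dx=\int_{\R^d}\langle\gamma(D)h,\gamma(D)h'\rangle_{\C^N}\dx\qquad\text{for all }h,h'\in H^1(\R^d)^N.
\end{displaymath}
We apply this with $h=wf$ and $h'=f$. By \eqref{eq:dirac} and \eqref{eq:dirac-square},
\begin{displaymath}
 \int_{\R^d}|\nabla F|^2\dx=\big(\gamma(D)(wf),wf\big)=-(L_\xi f,wf)=-(L_\xi F,F).
\end{displaymath}
The assertion now follows from Lemma~\ref{lem:criterion}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} for odd $d$]
By Lemma~\ref{lem:dirac} it suffices to derive a contradiction from the assumption that $1$ is not an eigenvalue of $B(\xi)$ for any $\xi\in\mathcal B$, for either choice of the sign of the $\gamma_j$. Under this assumption the spectral subspaces of $B(\xi)$ for the interval $(1,\infty)$ form a vector bundle of finite rank over $\mathcal B$. This bundle is trivial, as $\mathcal B$ is contractible.

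We identify its restriction to $\partial\mathcal B$. If $\xi=\sqrt\lambda\,\omega$ with $\omega\in\Sph^{d-1}$, then $w=2\sqrt\lambda\,P_-(\omega)$. The matrix $\gamma_j-\omega_j\gamma(\omega)$ anticommutes with $\gamma(\omega)$, whence $P_-\gamma_jP_-=-\omega_jP_-$. It follows that $B(\xi)=-2\,\xi\cdot K\otimes P_-(\omega)$. Since $|\xi|^2=\lambda$, a comparison with \eqref{eq:A} yields
\begin{displaymath}
 I-B(\xi)=A(\xi)\otimes P_-(\omega)+I\otimes P_+(\omega).
\end{displaymath}
In particular $A(\xi)$ is invertible for $\xi\in\partial\mathcal B$. Its negative spectral subspaces thus form a vector bundle $E$ over $\Sph^{d-1}$, whose rank is at least $m\geq1$ by \eqref{eq:r-lower}. The restriction of our trivial bundle to $\partial\mathcal B$ is $E\otimes S_-$.

Replacing each $\gamma_j$ by $-\gamma_j$ interchanges $P_+$ and $P_-$ and leaves $A(\xi)$ unchanged. Hence $E\otimes S_+$ is trivial as well, in contradiction to Lemma~\ref{lem:top-odd}.
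\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variable}]
Given $k\in\N$, let $m\geq k$ be the largest index with $\lambda_m=\lambda_k$. By Proposition~\ref{prop:key} we have $\lambda_{k+1}(\alpha)\leq\lambda_{m+1}(\alpha)\leq\lambda$ for every $\lambda\in(\lambda_m,\lambda_{m+1})$. Now let $\lambda\downarrow\lambda_m$.
\end{proof}

\begin{remark}
The hypothesis $m\geq1$ enters through Lemmas~\ref{lem:top-even} and~\ref{lem:top-odd}, and it cannot be dropped. Indeed, $\lambda_1(\alpha)>0$ for $\alpha>0$, so the conclusion of Proposition~\ref{prop:key} is false for $m=0$ and small $\lambda>0$. This is in contrast to the Neumann case, where the exponentials work at every positive energy.
\end{remark}

\section{The case of equality}
\label{sec:equality}

Throughout this section we assume that $\Oe$ is connected, and we write $\tau=\tau(\Omega)$. Let $\phi>0$ be the first Dirichlet eigenfunction with $\|\phi\|=1$, extended by zero. Set $w:=\Gamma*\phi$; as $\phi$ is bounded, $w\in C^1(\R^d)$.

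\begin{lemma}
\label{lem:equality}
If $\lambda_2(\tau)=\lambda_1$, then there is a constant $c$ such that $\phi=\lambda_1(w-c)_+$ in $\R^d$.
\end{lemma}

\begin{proof}
The functions $F_j:=\partial_jw$ belong to $\cH$, and $\sum_j\int_{\R^d}|\nabla F_j|^2\dx=\|\phi\|^2=1$ by Plancherel's theorem. We also have $(\nabla w,\nabla\phi)=1$ and $\|\nabla\phi\|^2=\lambda_1$. Hence, by \eqref{eq:tau},
\begin{equation}
\label{eq:defect}
 \sum_{j=1}^da_{\lambda_1,\tau}[F_j]\leq1-\lambda_1\|\nabla w\|^2=-\lambda_1\big\|\nabla(w-\phi/\lambda_1)\big\|^2 .
\end{equation}
Next, $a_{\lambda_1,\tau}[\phi]=0$ and
\begin{displaymath}
 a_{\lambda_1,\tau}[F_j,\phi]=(\partial_j\phi,\phi)-\lambda_1(F_j,\phi)=0,
\end{displaymath}
where the last inner product vanishes because $\partial_j\Gamma$ is odd. The first Robin eigenfunction is positive, so we may choose $s$ such that $F_j-s\phi$ is orthogonal to it. Since $\lambda_2(\tau)=\lambda_1$, we conclude that $a_{\lambda_1,\tau}[F_j]=a_{\lambda_1,\tau}[F_j-s\phi]\geq0$ for each $j$. By \eqref{eq:defect}, $w-\phi/\lambda_1$ is equal to a constant $c$ in $\Omega$.

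In particular $w=c$ on $\partial\Omega$. At infinity $w$ tends to $-\infty$ if $d=2$, and to $0<c$ if $d\geq3$. By the maximum principle, $w\leq c$ in $\Oe$.
\end{proof}

\begin{lemma}
\label{lem:moving-planes}
If $\phi=\lambda_1(w-c)_+$ in $\R^d$, then $\Omega$ is a ball.
\end{lemma}

\begin{proof}
We use the method of moving planes in its integral form \cite{CLO}. Fix a unit vector $e$, let $\Sigma_t:=\{x:x\cdot e>t\}$, and let $x^t$ be the reflection of $x$ in $\partial\Sigma_t$. For $x\in\Sigma_t$,
\begin{equation}
\label{eq:reflection}
 w(x)-w(x^t)=\int_{\Sigma_t}\Gamma_t(x,y)\big(\phi(y)-\phi(y^t)\big)\dy,\qquad\Gamma_t(x,y):=\Gamma(x-y)-\Gamma(x^t-y)>0 .
\end{equation}
Let $Z_t:=\{x\in\Sigma_t:\phi(x)>\phi(x^t)\}$, which is an open subset of $\Omega$. On $Z_t$ we have
\begin{equation}
\label{eq:Zt}
 0<\phi(x)-\phi(x^t)\leq\lambda_1\big(w(x)-w(x^t)\big).
\end{equation}
If $Z_t\neq\emptyset$, then taking the supremum over $Z_t$ in \eqref{eq:Zt} and using \eqref{eq:reflection} gives
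\begin{displaymath}
 1\leq\lambda_1\sup_{x\in Z_t}\int_{Z_t}\Gamma_t(x,y)\dy .
\end{displaymath}
For $t$ in a bounded interval and $x,y\in\Omega\cap\Sigma_t$ we have $\Gamma_t(x,y)\leq\Gamma(x-y)+C$. Hence there is a $\delta>0$ such that, for these $t$, either $Z_t=\emptyset$ or $|Z_t|\geq\delta$.

The set $Z_t$ is empty for large $t$, and equal to $\Omega$ for large $-t$. Let $t_0:=\sup\{t:Z_t\neq\emptyset\}$. By continuity, $\phi(y)\leq\phi(y^{t_0})$ on $\Sigma_{t_0}$. Suppose that equality does not hold everywhere. Then $w(x)<w(x^{t_0})$ on $\Sigma_{t_0}$ by \eqref{eq:reflection}. By \eqref{eq:Zt}, each compact subset of $\Sigma_{t_0}$ is disjoint from $Z_t$ for $t$ close to $t_0$, so that $|Z_t|\to0$ as $t\to t_0$. Thus $Z_t$ is empty for all $t$ near $t_0$, contrary to the definition of $t_0$.

We have shown that $\phi$ has a hyperplane of symmetry orthogonal to each direction. All these hyperplanes contain the barycentre of $\phi$, so $\phi$ is radial about that point. Hence the Lipschitz domain $\Omega=\{\phi>0\}$ is a ball or a spherical shell, and the latter is excluded since $\Oe$ is connected.
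\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The positivity of $\tau(\Omega)$ is Lemma~\ref{lem:tau-positive}. Every constant $\alpha\leq\tau(\Omega)$ is admissible, so (1) follows from Theorem~\ref{thm:variable} and Lemma~\ref{lem:monotone}. Part (2) follows from Proposition~\ref{prop:ball} together with Lemmas~\ref{lem:equality} and~\ref{lem:moving-planes}. For (3), the value of $\tau(\Omega)$ was computed in Section~\ref{sec:ball}; and if $\alpha>(d-1)/R$, then $\lambda_2(\alpha)>\lambda_1$ by Proposition~\ref{prop:ball} and Lemma~\ref{lem:monotone}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dtn}]
We use the duality between the two problems (see \cite{ArendtMazzeo}): if $\lambda$ is not a Dirichlet eigenvalue and $\alpha\in\R$, then $-\alpha$ is an eigenvalue of $\Lambda(\lambda)$ if and only if $\lambda=\lambda_j(\alpha)$ for some $j$. Moreover, each $\lambda_j(\alpha)$ is continuous in $\alpha$ and tends to $\lambda_j$ as $\alpha\to+\infty$.

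Let $\lambda_m<\lambda<\lambda_{m+1}$ with $m\geq1$. By Theorem~\ref{thm:main} we have $\lambda_{m+1}(\tau)\leq\lambda_m<\lambda$. Hence $\lambda_{m+1}(\alpha)=\lambda$ for some $\alpha>\tau$, and $-\alpha$ is the required eigenvalue.

If $\Omega$ is a ball and $\lambda_1<\lambda<\lambda_2$, then the lowest eigenvalue of $\Lambda(\lambda)$ is $-\alpha$, where $\lambda_2(\alpha)=\lambda$. By Proposition~\ref{prop:ball} and Lemma~\ref{lem:monotone}, this $\alpha$ tends to $\tau$ as $\lambda\downarrow\lambda_1$.
\end{proof}

\section{Examples of admissible coefficients}
\label{sec:examples}

In view of Theorem~\ref{thm:variable}, to prove Corollary~\ref{cor:explicit} we only have to verify \eqref{eq:admissible} in each case.

\subsection{Planar domains}

Let $d=2$ and let $\partial\Omega$ be of class $C^2$. Let $\Psi$ be a conformal map from $\{|z|>1\}$ onto the unbounded component of $\Oe$ which fixes infinity. It extends to a $C^1$-diffeomorphism of the closures, and it carries ${\rm d}\theta/2\pi$ on the unit circle to the equilibrium measure $\varrho\ds$. If $f\in\cH$, then $f\circ\Psi$ is harmonic and vanishes at infinity, so that $f\circ\Psi=\sum_{n\neq0}c_nr^{-|n|}{\rm e}^{\I n\theta}$. By the conformal invariance of the Dirichlet integral,
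\begin{displaymath}
 \cE[f]\geq2\pi\sum_{n\neq0}|n||c_n|^2\geq2\pi\sum_{n\neq0}|c_n|^2=2\pi\int_{\partial\Omega}\varrho|f|^2\ds .
\end{displaymath}
This proves Corollary~\ref{cor:explicit}(1). On the disk of radius $R$ we have $2\pi\varrho=1/R$, so the constant is sharp by Theorem~\ref{thm:main}(3).

\subsection{Higher dimensions}

Let $d\geq3$. Suppose that $h$ is positive and harmonic in $\Oe$, that it is $C^1$ up to the boundary, and that $X:=\nabla h/h$ is $\mathcal O(|x|^{-1})$ at infinity. Then $\divergence X=-|X|^2$. For $f\in\cH$ the divergence theorem gives
\begin{displaymath}
 0\leq\int_{\Oe}|\nabla f-Xf|^2\dx=\cE[f]-\int_{\Oe}\divergence\big(X|f|^2\big)\dx=\cE[f]+\int_{\partial\Omega}(X\cdot\nu)|f|^2\ds .
\end{displaymath}
Thus $\alpha=-X\cdot\nu$ is admissible. If $\partial\Omega$ is of class $C^2$, the choice $h=U$ gives $\alpha=\varrho/\kappa=\capacity(\Omega)\varrho$. If $0\in\Omega$, the choice $h=|x|^{2-d}$ gives $\alpha=(d-2)\,x\cdot\nu/|x|^2$. This proves parts (2) and (3) of Corollary~\ref{cor:explicit}.

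On the ball of radius $R$ both of these coefficients equal $(d-2)/R$ (in the second case, when the ball is centred at the origin). This is less than $\tau(\Omega)=(d-1)/R$, because the last argument does not exploit the absence of the monopole term. We end with two questions.

\begin{oproblem}
Let $d\geq3$ and let $\partial\Omega$ be of class $C^2$. Does \eqref{eq:friedlander} hold for $\alpha=\frac{d-1}{d-2}\capacity(\Omega)\varrho$?
\end{oproblem}

\begin{oproblem}
Let $\Oe$ be connected. Is $\lambda_{k+1}(\tau(\Omega))<\lambda_k$ for all $k\geq2$ if $\Omega$ is not a ball?
\end{oproblem}

\end{document}
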